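\documentclass{article}

\usepackage{amsmath,amssymb}

\title{On the desingularization of the singular braid group of an orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\st}[1]{\medskip\noindent {\bf #1.-- }}
\newcommand{\df}{\st{Definition}}
\newcommand{\obs}{\st{Remark}}
\newcommand{\cor}{\st{Corollary}}
\newcommand{\dem}{\st{Proof}}
\newcommand{\fin}{\hfill$\square$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ups}{\upsilon}

\begin{document}

\maketitle

\begin{abstract}
We prove that the desingularization map embeds the whole singular braid group of an
oriented surface into a ring of formal series of ordinary braids. The only exception is
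the sphere with at most four strings, where the statement is false. We also settle
Birman's conjecture for the singular braid monoid of every oriented surface, and show that
the singular braid group of the disk is linear.
\end{abstract}

\section{Introduction}

Our purpose is to prove Birman's conjecture for the singular braid {\em group} of an
orientable surface. Resolving the singular points embeds this group into the units of a
ring of series of ordinary braids, unless the surface is a sphere and there are at most
four strings.

Singular braids go back to Baez \cite{Baez} and Birman \cite{Bir}, who met them in the
study of Vassiliev invariants. Fenn, Keyman and Rourke \cite{FKR} embedded the singular
braid monoid $SB_n$ of the disk in a group $SG_n$, and D\'{\i}az--Cantos,
Gonz\'alez--Meneses and Tornero \cite{DGT} did the same for every orientable surface (see
also \cite{Bas}, \cite{Bel}). Birman had conjectured that the map $SB_n\to\Z[B_n]$ which
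replaces each singular point by the difference of its two resolutions is one--to--one.
Paris proved this for the disk \cite{P1} and for the closed surfaces of positive genus
\cite{P2}.

The theorems of Paris are the strongest earlier results that we know, and they concern the
monoid only. The closest statement about a group is \cite[Lemma 4.2]{P1}: as $x$ runs over
a basis of a free group, the elements $x$ and $x-1$ generate a free product of copies of
$\Z^2$ in a completion of the group ring. For the disk, Bardakov, Chbili and Kozlovskaya
\cite{BCK} have asked when the substitution $\tau\mapsto p\sigma+q\sigma^{-1}+r$ is
faithful on $SB_n$, when its extension to $SG_n$ by formal series is faithful, and whether
$SG_n$ is linear. Partial results on the first question are in \cite{JM} and \cite{Nas},
and a faithful linear representation of $SB_3$ is in \cite{DG}.

Theorem 1 below is the group version of Birman's conjecture, on all oriented surfaces and
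with the exact list of exceptions. Theorem 2 covers the monoid, including the sphere and
all Laurent polynomials in $\sigma$; it answers the first question of \cite{BCK}. A
corollary answers the third. We settle the second only for $r=0$ and $pq\neq0$.

Several tools are borrowed. Writing a singular braid as a partially commutative word times
a braid is the starting point of \cite{P1}. Our twist lemma is a variant of Koberda's
theorem on large powers of Dehn twists \cite{Kob}, proved by the method of \cite{CLM}, and
we use the description of the groups generated by two twists due to Thurston and
Hamidi--Tehrani \cite{HT}. The main point of the paper is the series lemma. It is proved
by looking at the support of a series at infinity.

\section{The singular braid group and the desingularization map}

Throughout, $U$ is a connected oriented surface, $P$ is a set of $n\geq2$ interior points,
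and $B_n$ is the braid group of $U$ based at $P$. We call $(U,n)$ {\em exceptional} if $U$
is the sphere and $n\leq4$. When $U$ is the sphere and $n\geq3$, we write $\omega$ for the
braid traced by a full rotation of $U$. It is pure, central and of order two \cite{GV}.

\df A singular braid is a braid whose strings may have finitely many transverse double
points. The isotopy classes form the monoid $SB_n$. If each double point is coloured black
or white, and two consecutive points of different colours are allowed to cancel, one
obtains the group $SG_n$. By \cite{DGT}, $SB_n$ is the submonoid of $SG_n$ formed by the
black braids.

\df An {\em arc} is an isotopy class of embedded paths joining two different points of $P$
and otherwise avoiding $P$. Two different arcs are {\em disjoint} if they have disjoint
representatives, endpoints included. Otherwise they {\em cross}. A {\em system} is a set
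of pairwise disjoint arcs.

\medskip

A disk neighbourhood $D_a$ of an arc $a$ supports a positive crossing $\sigma_a$, a black
point $\tau_a$ and a white point $\ups_a=\tau_a^{-1}$, all the other strings being
vertical. We put
$$
\delta_a=\sigma_a^2,\qquad \theta_a=\tau_a\sigma_a .
$$
Braids act on arcs as mapping classes, and sliding along the strings gives
$\beta\sigma_a\beta^{-1}=\sigma_{\beta a}$ and $\beta\tau_a\beta^{-1}=\tau_{\beta a}$.
Elements attached to equal or disjoint arcs commute. For a system $\nu$, let $C_\nu$ be
the abelian group generated by the $\delta_b$ with $b\in\nu$.

\df A {\em word} is a finite sequence of arcs $\bb=b_1\dots b_s$. To {\em shuffle} it is
to interchange, repeatedly, adjacent disjoint letters. An arc is {\em initial} in $\bb$ if
some shuffle begins with it. The word is {\em reduced} if between any two equal letters
there is a letter crossing them. For $m\in\Z^s$ we write
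$\delta_\bb^m=\delta_{b_1}^{m_1}\cdots\delta_{b_s}^{m_s}$.

\obs Move all the ordinary braids to the right, and merge equal letters whenever a shuffle
makes them adjacent. This writes any element of $SG_n$ as
\begin{equation}\label{form}
\theta_{a_1}^{k_1}\cdots\theta_{a_r}^{k_r}\,\beta,\qquad
a_1\dots a_r\mbox{ reduced},\quad k_i\neq0,\quad\beta\in B_n .
\end{equation}

An isotopy carries along a small ball around each singular point, so replacing that point
by a power of a crossing is compatible with isotopies (compare \cite[Lemma 1]{DGT}). Thus
for each $N\in\Z$ there is a retraction $\phi_N:SG_n\to B_n$ with
$\phi_N(\tau_a)=\sigma_a^{2N-1}$, that is, $\phi_N(\theta_a)=\delta_a^N$. Likewise, for a
field $\K$ and $f\in\K[z,z^{-1}]$, there is a multiplicative map $\eta_f:SB_n\to\K[B_n]$
which fixes $B_n$ and sends $\tau_a$ to $f(\sigma_a)$. Birman's map
$\eta:SB_n\to\Z[B_n]$ is the one given by $f=z-z^{-1}$.

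\df A {\em cone} is a set $\{\delta_\bb^m\beta: m\in\N^s\}$, where $\bb$ is a word of
length $s$ and $\beta\in B_n$. We denote by $R$ the set of formal series
$\xi=\sum_{\gamma\in B_n}\xi(\gamma)\gamma$, with integer coefficients, whose support lies
in a finite union of cones. The {\em desingularization} of a coloured singular braid is
obtained by making, at all its singular points, the substitutions
$$
\eta(\tau_a)=\sigma_a-\sigma_a^{-1},\qquad
\eta(\ups_a)=-\sigma_a-\sigma_a^3-\sigma_a^5-\cdots
$$

\section{The embedding theorem}

\st{Theorem 1} {\em If $(U,n)$ is not exceptional, then $R$ is a ring and $\eta$ is a
one--to--one homomorphism from $SG_n$ to the group of units of $R$.

If $(U,n)$ is exceptional and $\pi:\Z[B_n]\to\Lambda$ is any ring homomorphism, then no
one--to--one homomorphism from $SG_n$ to the units of $\Lambda$ agrees with $\pi\circ\eta$
on $SB_n$.}

\st{Theorem 2} {\em Birman's map $\eta:SB_n\to\Z[B_n]$ is one--to--one, except precisely
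when $U$ is the sphere and $n\leq3$. If $(U,n)$ is not exceptional, then $\eta_f$ is
one--to--one for every Laurent polynomial $f$ with at least two terms.}

\medskip

Theorem 2 and the exceptional cases are left for Section 7. Until then, $(U,n)$ is not
exceptional. Theorem 1 rests on two lemmas, the first of which is proved in Section 4.

\st{Twist lemma} {\em Let $\bb$ be a non--empty reduced word of length $s$, and let
$m(t)\in\Z^s$ be a sequence with $|m_i(t)|\to\infty$ for every $i$. Then the sequence
$\delta_\bb^{m(t)}$ takes each value only finitely many times.}

\medskip

We record three familiar consequences, for systems $\nu$ and $\mu$.
\begin{enumerate}
\item[(T1)] The $\delta_b$ with $b\in\nu$ are a basis of $C_\nu$. We say that $g\in C_\nu$
{\em involves} $b$ if the exponent of $\delta_b$ in $g$ is not zero.
\item[(T2)] An element of $C_\nu\cap C_\mu$ involves the same arcs in both groups.
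\item[(T3)] If $g\in C_\nu$ commutes with $\delta_c$, in particular if $gc=c$, then $g$
involves no arc crossing $c$.
\end{enumerate}
They follow by applying the lemma to $g^t$, to $g^tg^{-t}$ and to
$g^t\delta_c^tg^{-t}\delta_c^{-t}$, after merging letters.

\df Let $\bb$ be reduced and $\beta\in B_n$. A sequence of braids $\gamma_t$ {\em follows}
the pair $(\bb,\beta)$ if, for large $t$, we have $\gamma_t=\delta_\bb^{m(t)}\beta$ with
every $m_i(t)\to+\infty$.

\st{Lemma 1} {\em Let $\bb$ be any word of length $s$. Every sequence
$\delta_\bb^{m(t)}\beta$ with $m(t)\in\N^s$ has a subsequence which follows a pair whose
word has length at most $s$. If that length is $s$, the pair can be taken to be
$(\bb,\beta)$, and $\bb$ is reduced. Moreover, the map $m\mapsto\delta_\bb^m\beta$ is
finite--to--one on $\N^s$.}

\dem Pass to a subsequence on which each exponent is constant or tends to $+\infty$. Move
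the constant factors to the right by conjugation, and merge letters until the word is
reduced. Merged exponents still tend to $+\infty$, and the length drops unless there was
nothing to move or merge. If the $m(t)$ are all different, the resulting word is not
empty, so the sequence is not constant by the twist lemma. \fin

A product of cones is a cone, parametrized by concatenating the exponents. By Lemma 1,
each coefficient in a product of finitely many elements of $R$ is then a finite sum. Hence
$R$ is a ring, in which $(1-\delta_a)^{-1}=\sum_{m\geq0}\delta_a^m$. Since $\eta(\tau_a)$
and $\eta(\ups_a)$ are mutually inverse, $\eta$ is a homomorphism on $SG_n$, with
$\eta(\theta_a)=\delta_a-1$. The key step, to be proved in Section 6, is the following.

\st{Series lemma} {\em Let $a_1\dots a_r$ be a non--empty reduced word and let
$k_1,\dots,k_r$ be non--zero integers. Then
$(1-\delta_{a_1})^{k_1}\cdots(1-\delta_{a_r})^{k_r}$ is not an integer multiple of a
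braid.}

\medskip

If an element (\ref{form}) lies in the kernel of $\eta$, the series lemma forces $r=0$,
and then $\beta=1$. So the first part of Theorem 1 is reduced to the two lemmas.

\obs For the disk, take complex coefficients. If $u\neq0$, the rescaling
$\sigma_i\mapsto u\sigma_i$ is an automorphism of the ring of series. The series lemma
therefore shows that $\tau\mapsto p\sigma+q\sigma^{-1}$ is faithful on $SG_n$ whenever
$pq\neq0$.

\cor {\em Let $(U,n)$ be non--exceptional. If $B_n$ is residually finite, so is $SG_n$. If
$B_n$ embeds in $GL_d(\C)$, so does $SG_n$. In particular, the singular braid group of the
disk embeds in $GL_{n(n-1)/2}(\C)$.}

\dem By (\ref{form}) and the twist lemma, a non--trivial element of $SG_n$ has
non--trivial image under $\phi_N$ for all large $N$. This gives the first claim, and it
embeds $SG_n$ in an ultrapower of $B_n$ indexed by $\N$. The corresponding ultrapower of
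$\C$ is a field of characteristic zero with the cardinality of the continuum, so it embeds
in $\C$. This gives the second claim. The braid group of the disk embeds in
$GL_{n(n-1)/2}(\C)$ by \cite{Big}, \cite{Kra}. \fin

It suffices to prove the twist lemma and the series lemma for closed surfaces. Indeed, if
$U$ is not closed, choose a compact connected subsurface $U'$ which contains $P$ and the
given arcs, and which has no disk among its complementary components. Glue a one--holed
torus to each boundary curve of $U'$, obtaining a closed surface $U''$. The braid group of
$U'$ injects into those of $U$ and $U''$ \cite{PR}. Both inclusions preserve equality,
disjointness and crossing of arcs, and both lemmas concern only the subgroup generated by
the given $\delta_a$. {\em In Sections 4, 5 and 6 we assume that $U$ is closed.}

\section{The twist lemma}

By a curve we mean an isotopy class of essential simple closed curves in $U\setminus P$.
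For an arc $a$, the boundary $\partial a$ of $D_a$ is a curve, and the mapping class of
$\delta_a$ is the Dehn twist about it. As $(U,n)$ is not exceptional, different arcs give
different curves. Two arcs cross exactly when their curves intersect, and then the
intersection number is at least two, because these curves separate.

Given curves $\kappa,\kappa'$ which intersect a curve $\alpha$, let
$\dist_\alpha(\kappa,\kappa')$ be the diameter of the union of their projections to the
annular complex of $\alpha$ \cite[Section 2.4]{MM}. This function satisfies the triangle
inequality and is invariant under mapping classes. There is also a constant $L$ with the
following properties.
\begin{enumerate}
\item[(i)] $\dist_\alpha(\kappa,\kappa')\leq L$ if $\kappa$ and $\kappa'$ do not
intersect.
\item[(ii)] $\dist_\alpha(\kappa,T_\alpha^k\kappa)\geq|k|-L$, where $T_\alpha$ is the Dehn
twist.
\item[(iii)] If $\alpha,\alpha',\kappa$ intersect pairwise, then
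$\dist_\alpha(\alpha',\kappa)\leq L$ or $\dist_{\alpha'}(\alpha,\kappa)\leq L$. This is
Behrstock's inequality \cite{Beh}.
\end{enumerate}

Consider a sequence of curves $\kappa(t)$ which intersect $\partial b$ for large $t$, and
a fixed curve $\kappa_0$ which intersects $\partial b$. We say that the sequence {\em
winds} around $b$ if $\dist_{\partial b}(\kappa_0,\kappa(t))\to\infty$, and that it is {\em
bounded} at $b$ if these numbers are bounded. The choice of $\kappa_0$ does not matter.

To prove the twist lemma, fix a curve $\kappa$ intersecting every $\partial b_i$, and put
$$
\kappa_j(t)=\delta_{b_j}^{m_j(t)}\cdots\delta_{b_s}^{m_s(t)}\kappa .
$$
We claim that, for each letter $b$ of $\bb$, the sequence $\kappa_j$ winds around $b$ if
$b$ is initial in $b_j\dots b_s$, and is bounded at $b$ otherwise. This is clear for
$j=s+1$. To pass from $j+1$ to $j$ there are three cases.

\medskip\noindent{\bf Case (a)} $b=b_j$. Since $\bb$ is reduced, $b$ is not initial in
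$b_{j+1}\dots b_s$. So $\kappa_{j+1}$ is bounded at $b$, and by (ii) $\kappa_j$ winds
around $b$.

\medskip\noindent{\bf Case (b)} $b$ is disjoint from $b_j$. Choose $\kappa_0$ disjoint
from $\partial b_j$. Then $\delta_{b_j}$ fixes $\kappa_0$ and $\partial b$, so $\kappa_j$
behaves at $b$ as $\kappa_{j+1}$ does.

\medskip\noindent{\bf Case (c)} $b$ crosses $b_j$. By case (a),
$\dist_{\partial b_j}(\partial b,\kappa_j(t))\to\infty$. By (i), $\kappa_j(t)$ intersects
$\partial b$ for large $t$, and by (iii) the sequence is bounded at $b$.

\medskip

The claim follows. In particular $\delta_\bb^{m(t)}\kappa$ winds around $b_1$, so
$\delta_\bb^{m(t)}$ has no constant subsequence. \fin

\section{The free product lemma}

The series lemma needs some control of small powers too. It is provided by the following
result.

\st{Free product lemma} {\em Let $a$ be an arc crossing every arc of a non--empty system
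$\nu$, and let $\Gamma$ be the abstract free product $\langle\delta_a\rangle*C_\nu$.
Suppose that $h\in\Gamma$ is not conjugate into a factor, and that its image in $B_n$ lies
in $C_\mu$ for some system $\mu$. Then $U$ is the sphere, $n=5$, and $h$ is conjugate to a
power of $\delta_a\delta_b$, where $b\in\nu$ and
$\delta_a\delta_b=\omega\delta_d\delta_{d'}^{-1}$ in $B_n$ for two disjoint arcs $d,d'$.

In particular, $\Gamma\to B_n$ is always one--to--one.}

\dem The last claim follows from the first, since the factors inject and
$\omega\delta_d\delta_{d'}^{-1}$ has infinite order. For the first we separate two cases.

\medskip\noindent{\bf Case (a)} $\nu=\{b\}$. We use the following consequence of
Thurston's construction (\cite[Section 14.1]{FM}, \cite{HT}). Let $\alpha,\alpha'$ be
curves with intersection number $i\geq2$, and take a word in $T_\alpha,T_{\alpha'}$ which
is not conjugate, in the free group, to a power of a generator. Then this word is
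pseudo--Anosov on the subsurface filled by $\alpha$ and $\alpha'$, unless $i=2$ and it is
conjugate to a power of $T_\alpha T_{\alpha'}$.

So $\partial a$ and $\partial b$ meet twice, and we may assume $h=(\delta_a\delta_b)^k$
with $k\neq0$. In minimal position, each of $D_a$ and $D_b$ is cut by the boundary of the
other into two halves, with one point of $P$ in each. Thus $D=D_a\cup D_b$ is a disk with
three points of $P$. In its braid group $\delta_a\delta_b=\Delta\delta_{d'}^{-1}$, where
$\Delta$ is the full twist of $D$ and $d'$ is an arc in $D$.

A multitwist determines the curves that it involves \cite[Section 3.3]{FM}. Hence either
$\partial D$ is inessential, or $\partial D=\partial d$ for some $d\in\mu$. In both cases
the complement of $D$ is a disk with at most two points of $P$. So $U$ is the sphere,
$n=5$, and the complement of $D$ is $D_d$. Rotating the sphere with $D$ as a hemisphere
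gives $\omega=\Delta\delta_d^{-1}$, as required.

\medskip\noindent{\bf Case (b)} $\nu$ has at least two arcs. The complement of a system is
connected, so we may enlarge $\mu$ until at most one point of $P$ is not one of its
endpoints. Then some $c\in\mu$ has an endpoint $Q$ in common with $a$. Note that $h$ fixes
$c$.

Let $V=U\setminus(P\setminus\{Q\})$. Pure braids act on the free group $F=\pi_1(V,Q)$. If
$e$ is an arc ending at $Q$, then $\delta_e$ is obtained by moving $Q$ along a loop which
follows $e$ and encircles its other end. So $\delta_e$ acts on $F$ as conjugation by the
class $\ell_e$ of this loop, suitably oriented, and $\ell_e$ determines $\delta_e$.

At most one arc $b_0\in\nu$ ends at $Q$. Let $\nu'$ be the non--empty set of the others.
Choose the disks $D_b$, $b\in\nu$, pairwise disjoint. As $(U,n)$ is not exceptional, the
boundaries $\partial D_b$ with $b\in\nu'$ are neither trivial nor peripheral in $V$. Let
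$\mathcal T$ be the tree dual to their lifts in the universal cover $\widetilde V$. A
vertex has {\em type} $b$ if its region lies over $D_b$; the remaining vertices have no
type. Let $v_0$ be the vertex containing the base point. Since $\ell_e$ is peripheral,
each of its non--trivial powers fixes exactly one vertex and no edge.

We make $\Gamma$ act on $\widetilde V$, and hence on $\mathcal T$. The elements $\delta_a$
and $\delta_{b_0}$ act as the deck transformations $\ell_a$ and $\ell_{b_0}$. For
$b\in\nu'$, take a twist supported in a collar just inside $D_b$, and let $\delta_b$ act
as its lift which fixes the base point. These lifts commute with each other and with
$\ell_{b_0}$, so the action is well defined. Conjugation of deck transformations by an
element of $\Gamma$ is its action on $F$. Therefore $h$ commutes with $\ell_c$, and {\em
$h$ fixes a vertex of $\mathcal T$}.

Consider $g\in C_{\nu'}$ and a geodesic of $\mathcal T$ issuing from $v_0$. Then $g$ is
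the identity on the successive regions until we reach a vertex $u$ whose type $b$ is
involved in $g$, say with exponent $k$. It fixes $u$, and permutes the edges at $u$ as
$y^{\pm k}$ does, where $y$ generates the stabilizer in $F$ of the incoming edge. The
stabilizer of $u$ in $F$ is $F_u\cong\pi_1(D_b\setminus P)$, which is free of rank two,
and the edges at $u$ are the cosets of its malnormal subgroup $\langle y\rangle$. So $g$
moves every edge at $u$ other than the incoming one.

Let $v$ be the vertex fixed by $\ell_a$. The geodesic $[v_0,v]$ contains a vertex of each
type $b\in\nu'$. Otherwise $\delta_b$ would be the identity on the region $v$ and would
commute with $\ell_a$; then $\delta_b$ and $\delta_a$ would commute in $B_n$, against
(T3). Let $\varepsilon$ be the last edge of $[v_0,v]$. If $v$ has a type $b$ and is the
only vertex of that type in $[v_0,v]$, put
$A=\langle\delta_a\rangle*\langle\delta_b\rangle$ and $C=\langle\delta_b\rangle$.
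Otherwise put $A=\langle\delta_a\rangle$ and $C=1$. In both cases $\Gamma=A*_CC_\nu$, the
group $A$ fixes $v$, the group $C_\nu$ fixes $v_0$, and $C$ fixes $\varepsilon$.

Every $g\in C_\nu\setminus C$ moves $\varepsilon$. Indeed, if $g$ involves $b_0$, it moves
the first edge of $[v_0,v]$, because $C_{\nu'}$ fixes the edges at $v_0$ and the powers of
$\ell_{b_0}$ move them. If it does not, it moves an edge of $[v_0,v]$ by the description
above. As $g$ fixes $v_0$, it cannot then fix $\varepsilon$.

Every element of $A\setminus C$ moves $\varepsilon$ as well. This is clear if
$A=\langle\delta_a\rangle$. In the other case, $A$ acts on the edges at $v$ through the
homomorphism to $F_v$ given by $\delta_a\mapsto\ell_a$ and $\delta_b\mapsto y^{\pm1}$.
Since $\ell_a$ is not in the maximal cyclic subgroup $\langle y\rangle$, these two
elements do not commute. Hence the homomorphism is one--to--one, and the preimage of
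$\langle y\rangle$ is $C$.

Thus the elements of $A\setminus C$ send the half--tree on the $v_0$ side of $\varepsilon$
properly into the opposite half--tree, and those of $C_\nu\setminus C$ do the reverse. An
element of $\Gamma$ which is conjugate neither into $A$ nor into $C_\nu$ therefore sends
some half--tree properly into itself, and fixes no vertex. So $h$ is conjugate into $A$,
which must be $\langle\delta_a\rangle*\langle\delta_b\rangle$, and case (a) applies. \fin

\section{The series lemma}

We begin by describing the directions in which the support of a series can go to infinity.

\st{Lemma 2} {\em If one sequence follows both $(\bb,\beta)$ and $(\bb',\beta')$, then the
two words have the same length, and the two pairs are followed by the same sequences.}

\dem We use induction on the length of $\bb$. If one word is empty, the twist lemma shows
that both are, and $\beta=\beta'$. Otherwise, shuffle the words so that both begin with
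the system $\mu$ of their common initial letters. In the constant sequence
$(\delta_{\bb'}^{m'(t)})^{-1}\delta_\bb^{m(t)}$, merge the two occurrences of each
$b\in\mu$. The resulting word is not empty. It is reduced, since two equal letters on
opposite sides of $\mu$, with no crossing letter between them, would give a further common
initial letter.

By the twist lemma, for some $b\in\mu$ the merged exponent $m_b(t)-m'_b(t)$ equals a
constant $k$ on a subsequence. Write $\bb=b\bc$ and $\bb'=b\bc'$. Cancelling, we get a
sequence which follows both $(\delta_b^k\bc,\delta_b^k\beta)$ and $(\bc',\beta')$, and the
inductive hypothesis applies to these pairs. This is enough, because the sequences
following $(b\bc,\beta)$ are the $\delta_b^{l_t}\gamma_t$ where $l_t\to+\infty$ and
$\gamma_t$ follows $(\bc,\beta)$, or equivalently $(\delta_b^k\bc,\delta_b^k\beta)$. \fin

\df An {\em end} is a class of pairs $(\bb,\beta)$ followed by the same sequences. We
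write $\gamma_t\to x$ if $\gamma_t$ follows the pairs of the end $x$. The {\em dimension}
of $x$ is the length of $\bb$. The group $B_n$ acts on the ends, with
$\beta\gamma_t\to\beta x$.

\medskip

If $\gamma_t\to x$ and $l_t\to+\infty$, then $\delta_b^{l_t}\gamma_t$ tends to an end
which we denote by $b*x$. If $b$ is initial in a word of $x$, then $b*x=x$; otherwise
$\dim(b*x)=\dim x+1$. So the system $I(x)$ of initial letters depends only on $x$. The
system $I(b*x)$ consists of $b$ and the arcs of $I(x)$ disjoint from $b$.

\st{Lemma 3} {\em The pure braids fixing an end $x$ are the elements of $C_{I(x)}$.}

\dem Clearly $C_{I(x)}$ fixes $x$. We prove the converse by induction on $\dim x$. The
ends of dimension zero are the braids, so that case is obvious. Otherwise write $x=b*y$
with $b\notin I(y)$. A pure braid $\beta$ fixing $x$ permutes $I(x)$. It fixes $b$,
because the arcs of a system are determined by their endpoints.

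Take $\gamma_t\to y$. Then $\delta_b^t\beta\gamma_t=\beta\delta_b^t\gamma_t\to x$, so this
sequence equals $\delta_b^{l_t}\gamma'_t$ with $\gamma'_t\to y$. If $t-l_t$ were
unbounded, we would get $y=b*\beta y$ or $\beta y=b*y$. This is impossible, as $b$ belongs
neither to $I(y)$ nor to $I(\beta y)$. So $t-l_t$ equals a constant $k$ on a subsequence,
and $\delta_b^k\beta$ fixes $y$. By induction $\delta_b^k\beta\in C_{I(y)}$. This element
fixes $b$, so by (T3) it involves only arcs disjoint from $b$, and these belong to $I(x)$.
\fin

\df Let $R_s\subset R$ be the additive group generated by the {\em terms}
$$
(1-\delta_{b_1})^{-j_1}\cdots(1-\delta_{b_s})^{-j_s}\beta,\qquad j_i\geq0,\quad\beta\in B_n .
$$
For $\xi\in R_s$, let $S_s(\xi)$ be the set of ends of dimension $s$ which are limits of
sequences in the support of $\xi$.

\medskip

The group $R_s$ is stable under left multiplication by braids, and
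$(1-\delta_b)^{-j}R_s\subset R_{s+1}$. By Lemma 1, every sequence in the support of
$\xi\in R_s$ has a subsequence tending to an end of dimension at most $s$. Moreover, once
$\xi$ is written as a combination of terms, each element of $S_s(\xi)$ is the end
$(b_1\dots b_s,\beta)$ of one of them. In particular $S_s(\xi)$ is finite.

We call an end {\em $\nu$--free} if its stabilizer in $C_\nu$ is trivial. No arc of $\nu$
is then initial in any end of its $C_\nu$--orbit.

\st{Lemma 4} {\em Let $\xi\in R_s$, let $x$ be a $\nu$--free end of dimension $s$, and let
$\gamma_t\to x$. For large $t$, every $g\in C_\nu$ with $\xi(g\gamma_t)\neq0$ lies in the
finite set $\{g\in C_\nu: gx\in S_s(\xi)\}$.}

\dem Suppose that $\xi(g_t\gamma_t)\neq0$ and $g_tx\notin S_s(\xi)$ along a subsequence.
Passing to a further one, we may assume that $g_t\gamma_t$ tends to an end $y$ with
$\dim y\leq s$, and that $g_t=u_tw_t^{-1}g$. Here $g\in C_\nu$ is fixed, and
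$u_t\in C_{\nu_+}$, $w_t\in C_{\nu_-}$ have all their exponents tending to $+\infty$, for
two subsets $\nu_+,\nu_-$ of $\nu$ with no common arc. Then
$$
w_t(g_t\gamma_t)=u_t(g\gamma_t).
$$
Every arc of $\nu_-$ is initial in the limit of the left side, and none is initial in the
limit of the right side. So $\nu_-$ is empty. Now $\dim y=s+|\nu_+|$, so $\nu_+$ is empty
too. Hence $g_tx=gx=y\in S_s(\xi)$, a contradiction. \fin

\df A series $\xi\in R_s$ is {\em $\nu$--balanced} (in $R_s$) if, for every $\nu$--free
$x\in S_s(\xi)$ and every sequence $\gamma_t\to x$,
$$
\sum_{g\in C_\nu}\xi(g\gamma_t)=0\qquad\mbox{for large }t .
$$

\st{Lemma 5} {\em Let $\xi\in R_s$ and $k>0$. Then $(1-\delta_a)^k\xi$ is
$\{a\}$--balanced in $R_s$, and $(1-\delta_a)^{-k}\xi$ is $\{a\}$--balanced in $R_{s+1}$.}

\dem In the first case we may assume $k=1$. By Lemma 4, $\xi$ has finite support on
$\langle\delta_a\rangle\gamma_t$ for large $t$, and the sum telescopes. In the second
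case, the series is a combination of terms whose words begin with $a$. So $\delta_a$ fixes
all the ends to be considered, and there is nothing to check. \fin

\st{Lemma 6} {\em Suppose that $\xi\in R_s$ is not $\nu$--balanced. Let
$\lambda=\prod_{b\in\nu}(1-\delta_b)^{k_b}$, where $q$ of the exponents are negative and
the others are positive. Then $S_{s+q}(\lambda\xi)$ is not empty.}

\dem There are a $\nu$--free end $x$ of dimension $s$ and a sequence $\gamma_t\to x$ such
that the coefficients of $p_t=\sum_{g\in C_\nu}\xi(g\gamma_t)g$ have non--zero sum for all
$t$. By Lemma 4 we may assume that the supports of the $p_t$ lie in a fixed finite set.
For $g\in C_\nu$, the number $(\lambda\xi)(g\gamma_t)$ is the coefficient of $g$ in
$\lambda p_t$.

Split $\nu=\nu_+\cup\nu_-$ and $\lambda=\lambda_+\lambda_-$ according to the signs of the
exponents. Setting $\delta_b=1$ for all $b\in\nu_-$ kills neither of the Laurent
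polynomials $\lambda_+$ and $p_t$, so it does not kill their product. Hence, for some
$u\in C_{\nu_+}$, the coefficient $p'_t\in\Z[C_{\nu_-}]$ of $u$ in $\lambda_+p_t$ has a
non--zero sum of coefficients $c_t$. On a subsequence, $u$ does not depend on $t$.

Put $w=\prod_{b\in\nu_-}\delta_b$. For fixed $t$ and $m\to\infty$, the coefficient of
$w^m$ in $\lambda_-p'_t$ is asymptotic to
$$
c_t\prod_{b\in\nu_-}\frac{m^{|k_b|-1}}{(|k_b|-1)!}\,,
$$
so it is not zero for some $m=m_t\geq t$. The sequence $w^{m_t}u\gamma_t$ lies in the
support of $\lambda\xi$, and it tends to an end of dimension $s+q$. \fin

\st{Lemma 7} {\em Let $\xi\in R_s$, with $S_s(\xi)$ not empty. If $U$ is the sphere and
$n=5$, assume also that $\omega\xi=-\xi$. If $a$ crosses every arc of a non--empty system
$\nu$, then $\xi$ is not both $\{a\}$--balanced and $\nu$--balanced.}

\dem Suppose that it is both. Take $x\in S_s(\xi)$, and let
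$\Gamma=\langle\delta_a\rangle*C_\nu$, which is a group of pure braids by the free product
lemma. By Lemma 3, the stabilizer $\Gamma_x$ lies in $C_{I(x)}$, so it is abelian.

Form the graph whose edges are the ends in $\Gamma x$ and whose vertices are the
$\langle\delta_a\rangle$--orbits and the $C_\nu$--orbits in $\Gamma x$. It is the quotient
of the Bass--Serre tree of $\Gamma$ by $\Gamma_x$. Call a vertex free if the corresponding
orbit is free. The edges belonging to $S_s(\xi)$ form a finite non--empty subgraph $Y$. No
free vertex has valence one in $Y$. Indeed, for a sequence in the support of $\xi$ tending
to the only edge, Lemma 4 would reduce the sum in the balance condition to a single
non--zero summand.

An abelian subgroup of a free product is either conjugate into a factor, or generated by
one element which is not conjugate into a factor. We take these cases in turn.

\medskip\noindent{\bf Case (a)} $\Gamma_x$ is conjugate into a factor. Then the graph is a
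tree with at most one non--free vertex. But $Y$ has at least two vertices of valence one,
a contradiction.

\medskip\noindent{\bf Case (b)} $\Gamma_x$ is not conjugate into a factor. By the free
product lemma, $U$ is the sphere and $n=5$. After moving $x$ in its orbit, $\Gamma_x$ is
generated by $(\delta_a\delta_b)^k$ for some $k>0$, where $\delta_a\delta_b=\omega\rho$
and $\rho=\delta_d\delta_{d'}^{-1}$. Since $\rho^{2k}\in C_{I(x)}$, both $d$ and $d'$
belong to $I(x)$, by (T2).

All the vertices are now free. The graph has just one circuit, with edges
$x,\delta_bx,\delta_a\delta_bx,\dots$, and $Y$ must be this circuit. For every
$\gamma_t\to x$ and large $t$, the two balance conditions and Lemma 4 give
$$
\xi(\gamma_t)+\xi(\delta_b\gamma_t)=0,\qquad
\xi(\delta_b\gamma_t)+\xi(\delta_a\delta_b\gamma_t)=0 .
$$
As $\omega\xi=-\xi$, we get $\xi(\rho\gamma_t)=-\xi(\gamma_t)$. We can iterate this, since
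$\rho x=x$. So, for each $N$, the coefficient of $\gamma_t$ in $(1-\rho^{-1})^N\xi$ is
$2^N\xi(\gamma_t)$ for large $t$. Hence
\begin{equation}\label{five}
x\in S_s\bigl((1-\rho^{-1})^N\xi\bigr)\qquad\mbox{for all }N .
\end{equation}

On the other hand, let $\zeta$ be one of the terms of $\xi$. If $x\notin S_s(\zeta)$, then
$x\notin S_s((1-\rho^{-1})^N\zeta)$, again because $\rho x=x$. If $x\in S_s(\zeta)$, then
$d$ and $d'$ are initial in the word of $\zeta$, so $(1-\delta_d)^j\zeta$ and
$(1-\delta_{d'})^j\zeta$ lie in $R_{s-1}$ for large $j$. Now $(1-\rho^{-1})^{2j}$ belongs
to the ideal of $\Z[C_{\{d,d'\}}]$ generated by $(1-\delta_d)^j$ and $(1-\delta_{d'})^j$.
Thus $(1-\rho^{-1})^{2j}\zeta\in R_{s-1}$. Summing over the terms contradicts
(\ref{five}). \fin

We are ready for the series lemma. Put $\xi_0=1-\omega$ if $U$ is the sphere and $n=5$,
and $\xi_0=1$ otherwise. No non--zero multiple of a series $\beta\xi_0$ is $\nu$--balanced
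in $R_0$, for any $\nu$, since $\omega\notin C_\nu$. Given a reduced word
$\ba=a_1\dots a_r$ and non--zero exponents, $s$ of which are negative, let
$$
\xi=(1-\delta_{a_1})^{k_1}\cdots(1-\delta_{a_r})^{k_r}\,\xi_0\in R_s .
$$
We claim that $S_s(\xi)$ is not empty, and argue by induction on $r$.

If no two letters of $\ba$ cross, they form a system, and the claim is Lemma 6 applied to
$\xi_0$. Otherwise, let $a$ be the first letter which crosses an earlier one. The earlier
letters form a system which does not contain $a$. Let $\nu$ be the set of those which
cross $a$. We can shuffle $\ba$ so that it begins with the arcs of $\nu$, followed by $a$.
Accordingly $\xi=\lambda\xi'$, where $\lambda$ collects the factors of $\nu$, and
$\xi'\in R_{s'}$ comes from a shorter reduced word beginning with $a$. By induction
$S_{s'}(\xi')$ is not empty, and by Lemma 5 the series $\xi'$ is $\{a\}$--balanced. By
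Lemma 7 it is not $\nu$--balanced, and Lemma 6 gives the claim.

Finally, suppose that $r\geq1$ and that the product in the series lemma is a multiple of a
braid $\beta$. Then $\xi$ is a multiple of $\beta\xi_0$ and has finite support, so the
claim forces $s=0$ and $\xi\neq0$. Such a series is not $\{a_1\}$--balanced, which
contradicts Lemma 5. The series lemma is proved, and with it the first part of Theorem 1.
\fin

\section{The monoid and the exceptional cases}

We now drop the assumption that $U$ is closed. We first prove Theorem 2 when $(U,n)$ is
not exceptional. We may enlarge $\K$ so that $f$ has a non--zero root $z_0$. Fix an arc
$a$, and let $W$ be the $\K[B_n]$--module induced from the character
$\sigma_a\mapsto z_0$ of $\langle\sigma_a\rangle$, with generator $w_0$. It is a direct
sum of lines indexed by the cosets $\beta\langle\sigma_a\rangle$. We call the arc
$\beta a$ the {\em type} of such a line. We need two properties.
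\begin{enumerate}
\item[(1)] If $b$ is disjoint from $c$, then $f(\sigma_b)$ maps the sum of the lines of
type $c$ injectively into itself.
\item[(2)] If $b$ crosses $c$, then the arcs $\sigma_b^kc$, $k\in\Z$, cross pairwise.
\end{enumerate}
The first holds because, by (T2), $\langle\sigma_b\rangle$ permutes those lines freely.
For the second, the arcs are all different by (T3), and any two have an endpoint in
common.

\st{Lemma 8} {\em We have $f(\sigma_{b_1})\cdots f(\sigma_{b_r})w_0=0$ if and only if some
shuffle of $b_1\dots b_r$ ends with $a$.}

\dem The condition is sufficient, since $f(\sigma_a)w_0=0$. Suppose that it fails, and
apply the factors from right to left. While the letters are disjoint from $a$, the vector
remains non--zero and of type $a$, by (1). The first letter which is not disjoint from
$a$, if there is one, crosses $a$. We show that from then on the vector has non--zero
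components of two crossing types. Let $w$ be the current vector and $b$ the next letter.

Suppose that $b$ crosses a type $c$ occurring in $w$. By (2), the
$\langle\sigma_b\rangle$--orbit of a line of type $c$ spans a free
$\K[\sigma_b^{\pm1}]$--module of rank one. Choose such an orbit on which $w$ is not zero.
A non--zero multiple of $f$ has at least two terms, so $f(\sigma_b)w$ has two non--zero
components on this orbit. Their types cross, by (2).

Suppose instead that $b$ crosses no type occurring in $w$, and that $w$ has two crossing
types $c,c'$. Then $f(\sigma_b)$ preserves each type occurring in $w$, and $b$ is disjoint
from $c$ and $c'$. By (1), both types survive. \fin

Write two elements of $SB_n$ as $\beta\tau_{b_1}\cdots\tau_{b_r}$ and
$\beta'\tau_{b'_1}\cdots\tau_{b'_{r'}}$, with $r\geq r'$, and suppose that they have the
same image under $\eta_f$. If $r=0$, they are equal. Otherwise apply Lemma 8 with $a=b_r$.
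It shows that the second element can also be written so as to end with $\tau_a$. Since
$\sigma_a$ has infinite order, $f(\sigma_a)$ is not a zero divisor. We cancel it and
conclude by induction on $r$.

\obs For $n\geq3$ the hypothesis on $f$ is necessary. If $f=pz^k$, then
$\tau_a\sigma_a^{-k}$ has the same image for every arc $a$.

\medskip

It remains to examine the sphere with $n\leq4$.

\medskip\noindent{\bf Case (a)} $n\leq3$. For $n=2$ we have $\sigma_a^2=1$, so
$\eta(\tau_a)=0=\eta(\tau_a^2)$. For $n=3$ we have $\delta_a=\omega$ for every $a$, so all
the $\theta_a$ have the same image. They are not all equal in $SB_3$, since different
pairs of strings meet. Thus $\eta$ is not one--to--one even on the monoid.

\medskip\noindent{\bf Case (b)} $n=4$, the monoid. Take $\K=\mathbb Q$ and $f=z-z^{-1}$.
Let $W$ be induced from the character $\sigma_a\mapsto1$, $\omega\mapsto-1$ of
$\langle\sigma_a,\omega\rangle\cong\Z\times\Z/2$, with types defined as before. Crossing
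arcs still have intersecting curves, so (2) holds. If $b$ is disjoint from $c$, rotating
the sphere gives $\delta_b=\omega\delta_c$. Then $f(\sigma_b)=\sigma_b^{-1}(\delta_b-1)$
acts as $-2\sigma_b^{-1}$ on the lines of type $c$, so (1) holds. The argument above
applies without change, and Theorem 2 is proved.

\medskip\noindent{\bf Case (c)} $n=4$, the group. Choose arcs $a,b,c$ from one point of
$P$ to the other three, in such a way that $\delta_a\delta_b\delta_c=1$. The braids
$x=\delta_a$ and $y=\delta_b$ are a basis of the fundamental group of the
thrice--punctured sphere, which is a subgroup of $B_4$. We have $xy=\delta_c^{-1}$ and
$yx=\delta_{c'}^{-1}$, where $c'=yc$. Consider the elements
$$
g=\theta_a^{-1}\,\theta_c\delta_c^{-1}\,\theta_b^{-1},\qquad
g'=\theta_b^{-1}\,\theta_{c'}\delta_{c'}^{-1}\,\theta_a^{-1}
$$
of $SG_4$. They are different, since $\phi_0(g)=xy$ and $\phi_0(g')=yx$. But in any ring
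where $1-x$ and $1-y$ are invertible we have the elementary identity
$$
(1-x)^{-1}(1-xy)(1-y)^{-1}=(1-x)^{-1}+(1-y)^{-1}-1,
$$
whose right side is symmetric in $x$ and $y$. Its left side is the image of $g$ under any
extension of Birman's map, and interchanging $x$ and $y$ gives the image of $g'$. So $g$
and $g'$ have the same image, which completes the proof of Theorem 1. \fin

\end{document}
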